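\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the convergence of subcritical approximations to the
stochastic mass-critical Schr\"odinger equation on $\RR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

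\begin{abstract}
Fan and Xu proved that the truncated subcritical approximations to the
stochastic defocusing mass-critical nonlinear Schr\"odinger equation on $\RR$
are uniformly bounded and converge, in whatever order the two parameters are
removed. We give a short proof of their theorem. The profile decomposition is
replaced by a scalar integral inequality for the $L_x^\infty$ norm of the
solution. It shows that, up to a bounded error, the subcritical equation is the
critical one with a time-dependent coupling of bounded variation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The critical equation and its approximations}

This article gives a new proof of the main theorem of Fan and Xu \cite{FX19},
which concerns approximations to the equation
\begin{equation}\label{eq:snls}
i\partial_t u+\Delta u=|u|^4u+u\circ\dot W,\qquad
u(0)=u_0\in L_\omega^\infty L_x^2,
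\end{equation}
on the real line. The product $\circ$ is taken in the Stratonovich sense, and
the noise is that of \cite{FX19,FX21}.

\begin{assumption}\label{as:noise}
We have $W=\sum_k\beta_k\,\Phi e_k$. Here the $\beta_k$ are independent
standard Brownian motions, $\{e_k\}$ is an orthonormal basis of $L^2(\RR)$, and
$\Phi$ is a trace-class operator from $L^2(\RR)$ to the weighted Sobolev space
$\hH\hookrightarrow L^\infty(\RR)$ of real-valued functions used in
\cite{FX19,FX21}. The initial data $u_0$ is independent of $W$.
\end{assumption}

In particular, $F_\Phi=\sum_k(\Phi e_k)^2$ is bounded. Our estimates use only
this fact and the fact that each $\Phi e_k$ is real-valued. For an interval $I$,
set
\[
\xX_1(I)=L_t^\infty L_x^2(I),\qquad \xX_2(I)=L_t^5L_x^{10}(I),\qquad
\|\cdot\|_{\xX(I)}=\|\cdot\|_{\xX_1(I)}+\|\cdot\|_{\xX_2(I)}.
\]
Write $\nN^\eps(u)=|u|^{4-\eps}u$ and $\nN=\nN^0$. All the stochastic equations
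we consider have the It\^o form
\begin{equation}\label{eq:mild}
\begin{split}
u(t)={}&e^{it\Delta}u_0-i\int_0^te^{i(t-s)\Delta}\big(\kappa(s)\nN^\eps(u(s))\big)\dd s\\
&-i\int_0^te^{i(t-s)\Delta}\big(u(s)\dd W_s\big)
-\frac12\int_0^te^{i(t-s)\Delta}\big(F_\Phi u(s)\big)\dd s .
\end{split}
\end{equation}
The \emph{critical equation} \eqref{eq:snls} is the case $\eps=0$,
$\kappa\equiv1$. Fix a smooth $\theta:[0,\infty)\to[0,1]$ which is supported in
$[0,2)$ and equals $1$ on $[0,1]$. The \emph{truncated subcritical equation}
with parameters $m>0$ and $\eps\in(0,1)$ is \eqref{eq:mild} with
\begin{equation}\label{eq:kappa}
\kappa(s)=\theta\big(m^{-1}\|u\|_{\xX_2(0,s)}^5\big).
\end{equation}
The objects to be compared are supplied by the following existence results, due
to de Bouard and Debussche for the truncated equation and to Fan and Xu for the
critical one; see also \cite[Section~1.1]{FX19}.

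\begin{thm}[\cite{BD,FX21}]\label{th:existence}
The truncated subcritical equation has a global adapted solution $u_{m,\eps}$,
and the critical equation has a global adapted solution $u$. Almost surely, they
belong to $\xX(0,T)$ for every $T>0$, and their $L_x^2$ norms equal
$\|u_0\|_{L_x^2}$ at all times.
\end{thm}

In \cite{FX21}, $u$ is obtained as the iterated limit
$\lim_{m\to\infty}\lim_{\eps\to0}u_{m,\eps}$. We use neither this construction
nor any of the estimates behind it.

\subsection{Main result and key ingredient}

The theorem we prove is \cite[Theorem~1.3]{FX19}. The noise and the cutoff
$\theta$ are regarded as fixed.

\begin{thm}\label{th:main}
Let $T>0$ and $1\le\rho<\infty$. There is a constant $B$, depending only on
$\rho$, $T$ and $\|u_0\|_{L_\omega^\infty L_x^2}$, such that
\begin{equation}\label{eq:bound}
\sup_{m>0,\ \eps\in(0,1)}\|u_{m,\eps}\|_{L_\omega^\rho\xX(0,T)}\le B.
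\end{equation}
Moreover, for each $\delta>0$ one can find $m_0>0$ and $\eps_0\in(0,1)$ such that
\begin{equation}\label{eq:converge}
\|u_{m,\eps}-u\|_{L_\omega^\rho\xX(0,T)}<\delta
\qquad\text{whenever $m>m_0$ and $0<\eps<\eps_0$.}
\end{equation}
\end{thm}

The difficulty is a deterministic one: the spacetime norm of a subcritical
solution has to be bounded in terms of its mass, uniformly as $\eps\to0$. We
prove such a bound in a form that already allows for the truncation and the
noise. We work in the space
\[
\zZ(I)=L_t^4L_x^\infty(I).
\]
For a compact interval $I$ and a path $Y:I\to L_x^2$, put
\[
[Y]_I=\sup_{s\ne t\in I}\frac{\|Y(t)-Y(s)\|_{L_x^2}}{|t-s|^{1/3}}.
\]
Given $G\in L_t^1L_x^2(I)$ and $Y$ with $[Y]_I<\infty$, we say that $v$
\emph{solves $i\partial_tv+\Delta v=G$ on $I$ with forcing $Y$} if
$v\in C(I;L_x^2)\cap\zZ(I)$ and
\begin{equation}\label{eq:forced}
v(t)=e^{i(t-a)\Delta}v(a)-i\int_a^te^{i(t-s)\Delta}G(s)\dd s
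+e^{it\Delta}\big(Y(t)-Y(a)\big)
\end{equation}
for all $a\le t$ in $I$. By the group property, it is enough to check this for
$a=\min I$. The notion is preserved by restriction to a subinterval.

\begin{prop}\label{pr:key}
For $M\ge1$ and $V\ge0$ there is $B_0=B_0(M,V)$ with the following property. Let
$\eps\in[0,1]$, let $\kappa:I\to[0,1]$ have total variation at most $V$, and let
$v$ solve $i\partial_tv+\Delta v=\kappa\,\nN^\eps(v)$ on $I$ with forcing $Y$. If
\[
\|v\|_{\xX_1(I)}\le M,\qquad |I|\le1,\qquad |I|\,[Y]_I^3\le1,
\]
then $\|v\|_{\zZ(I)}\le B_0$.
\end{prop}

The case of constant $\kappa$ and $Y=0$ gives \cite[Proposition~1.4]{FX19}. Fan
and Xu prove that result by contradiction. They apply the $L^2$ profile
decomposition, construct a nonlinear approximation to each profile according to
its scale and its position in time, and add up the approximations. They then
reach the stochastic statement through further stability results, whose proofs
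follow \cite{FX21}.

Our argument is direct. On each of a bounded number of intervals $[a,c]$, we
replace the factor $|v|^{-\eps}$ in $\nN^\eps(v)=|v|^{-\eps}\nN(v)$ by the
explicit increasing function $(t-a)^{\eps/4}$. An elementary lemma about
functions of time (Lemma~\ref{le:envelope}) controls the error. As in
\cite{FX19}, the one deep input is Dodson's theorem \cite{Dod16} for the
deterministic critical equation. Some such input is unavoidable, since after
scaling the case $\eps=0$ of Proposition~\ref{pr:key} contains Dodson's
spacetime bound.

The replacement just described and Lemma~\ref{le:envelope} are, to our
knowledge, new. The other ideas have precedents. Comparison with Dodson's
solution on random time intervals comes from \cite{FX21}, as does the treatment
of the truncation as a slowly varying coupling; related perturbative arguments
appear in \cite{Zha23,OO20}. Cutting time into intervals where the free evolution
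is small, and bounding the earlier part of the Duhamel integral by the dispersive
estimate, goes back to Bourgain \cite{Bou99} and Tao \cite{Tao05}.
Lemma~\ref{le:holder} is a simple case of the embedding $V^p\subset U^q$ of
\cite{KT05,HHK09}, and spaces of this type were applied to the stochastic
equation in \cite{Zha19}. The cancellation in It\^o's formula in
Section~\ref{sec:converge} is used for pathwise uniqueness in \cite{BHW19}. For
continuity of the deterministic flow with respect to the power, at finite
energy, see \cite{CCF25}.

\subsection{Structure of the article}

Section~\ref{sec:pre} recalls the linear estimates and Dodson's theorem, and
derives a bound for the perturbed critical equation. Section~\ref{sec:overview}
reduces Proposition~\ref{pr:key} to a comparison of the two nonlinearities,
Proposition~\ref{pr:compare}, which is proved in Section~\ref{sec:compare}.
Section~\ref{sec:stochastic} contains the proof of Theorem~\ref{th:main}.

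\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR)$ in the space variable,
$\Var_I\mu$ for the total variation of a function $\mu$ on $I$, and
$x_+=\max(x,0)$. The letter $C$ denotes an absolute constant unless stated
otherwise. In Sections~\ref{sec:pre}--\ref{sec:compare}, everything is
deterministic and $M\ge1$.

\section{Preliminaries on Strichartz estimates and the critical equation}
\label{sec:pre}

\subsection{Linear estimates}

We use the one-dimensional dispersive and Strichartz estimates
(see \cite{Caz03,Tao06})
\begin{gather}
\|e^{it\Delta}\phi\|_\infty\le|t|^{-1/2}\|\phi\|_1,\label{eq:dispersive}\\
\|e^{it\Delta}\phi\|_{\zZ(\RR)}\le C\|\phi\|_2,\qquad
\Big\|\int_a^te^{i(t-s)\Delta}G(s)\dd s\Big\|_{\zZ(a,c)}
\le C\|G\|_{L_t^1L_x^2(a,c)},\label{eq:strichartz}
\end{gather}
together with the elementary inequalities
\begin{gather}
\|v\|_{\xX_2(I)}^5\le\|v\|_{\xX_1(I)}\|v\|_{\zZ(I)}^4,\label{eq:interpolation}\\
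\|\nN^\eps(\phi)-\nN^\eps(\tilde\phi)\|_2
\le5\max\big(\|\phi\|_\infty,\|\tilde\phi\|_\infty\big)^{4-\eps}
\|\phi-\tilde\phi\|_2,\qquad\eps\in[0,1].\label{eq:lipschitz}
\end{gather}
The forcing term in \eqref{eq:forced} is controlled as follows.

\begin{lem}\label{le:holder}
If $J=[a,c]$, then
$\big\|e^{it\Delta}\big(Y(t)-Y(a)\big)\big\|_{\zZ(J)}\le C|J|^{1/3}[Y]_J$.
\end{lem}

\begin{proof}
Divide $[a,c)$ into $2^k$ equal half-open intervals, and let $Y_k$ be the step
function that agrees with $Y$ at their left endpoints. Then
$Y-Y(a)=\sum_{k\ge1}(Y_k-Y_{k-1})$, with convergence in $L_x^2$ at each time. On
each of the $2^k$ intervals, $Y_k-Y_{k-1}$ is constant with $L_x^2$ norm at most
$(2^{-k}|J|)^{1/3}[Y]_J$. Applying \eqref{eq:strichartz} on each of them and
adding fourth powers gives
\[
\|e^{it\Delta}(Y_k-Y_{k-1})\|_{\zZ(J)}\le C\,2^{k/4}\,2^{-k/3}|J|^{1/3}[Y]_J,
\]
which is summable in $k$.
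\end{proof}

\subsection{Boundedness of the perturbed critical equation}

\begin{thm}[Dodson \cite{Dod16}]\label{th:dodson}
For each $M$ there is $D_0=D_0(M)$ such that, if $\|w(0)\|_2\le M$, then the
solution of $i\partial_tw+\Delta w=\nN(w)$ is global, conserves its $L_x^2$ norm,
and satisfies $\|w\|_{\zZ(\RR)}\le D_0$.
\end{thm}

The bound is often stated for the $L_{t,x}^6$ norm, which controls all the
Strichartz norms. For its dependence on the mass alone, see
\cite[Section~2]{Dod16} and \cite{TVZ08}.

The theorem extends to $i\partial_tw+\Delta w=\mu_0\nN(w)$, uniformly in the
constant $\mu_0\in[0,1]$. The case $\mu_0=0$ is linear. Otherwise it applies to
$\mu_0^{1/4}w$, and \eqref{eq:strichartz} gives
\begin{equation}\label{eq:D}
\|w\|_{\zZ(\RR)}\le CM\big(1+\mu_0\|w\|_{\zZ(\RR)}^4\big)\le CM(1+D_0^4)=:D.
\end{equation}
We now allow a variable coupling, an error term and a forcing. None of them is
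required to be small.

\begin{prop}\label{pr:critical}
For each $M$ there is $C_M$ such that the following holds. Let $\mu:I\to[0,1]$
have bounded variation, let $e\in L_t^1L_x^2(I)$, and let $v$ solve
$i\partial_tv+\Delta v=\mu\,\nN(v)+e$ on $I$ with forcing $Y$. If
$\|v\|_{\xX_1(I)}\le M$, then
\[
\|v\|_{\zZ(I)}^4\le
C_M\Big(1+|I|\,[Y]_I^3+\Var_I\mu+\|e\|_{L_t^1L_x^2(I)}\Big).
\]
\end{prop}

\begin{proof}
Let $K=D+1$, and for compact intervals $J\subset I$ put
\[
q(J)=|J|\,[Y]_I^3+\Var_J\mu+\|e\|_{L_t^1L_x^2(J)}.
\]
We claim that $\|v\|_{\zZ(J)}=K$ implies $q(J)\ge c_M$, where $c_M>0$ depends
only on $M$. This suffices, because $q$ is additive over adjacent intervals and
$I$ contains $\lfloor K^{-4}\|v\|_{\zZ(I)}^4\rfloor$ non-overlapping intervals of
this kind.

Let $J=[a,c]$ be such an interval. Let $w$ solve
$i\partial_tw+\Delta w=\mu(a)\nN(w)$ with $w(a)=v(a)$. Then $z=v-w$ vanishes at
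time $a$, and it satisfies \eqref{eq:forced} with
\[
G=\mu(a)\big(\nN(v)-\nN(w)\big)+\big(\mu-\mu(a)\big)\nN(v)+e.
\]
Set
\[
\gamma(s)=5\|v(s)\|_\infty^4+5\|w(s)\|_\infty^4,\qquad
\eta=|J|^{1/3}[Y]_I+MK^4\Var_J\mu+\|e\|_{L_t^1L_x^2(J)}.
\]
By \eqref{eq:D} we have $\int_J\gamma\le10K^4$, and by \eqref{eq:lipschitz},
\[
\|z(t)\|_2\le\eta+\int_a^t\gamma(s)\|z(s)\|_2\dd s .
\]
Gronwall's inequality gives $\|z\|_{\xX_1(J)}\le e^{10K^4}\eta$. Now
\eqref{eq:strichartz} and Lemma~\ref{le:holder} yield
\[
1=K-D\le\|z\|_{\zZ(J)}\le C\big(\eta+10K^4\|z\|_{\xX_1(J)}\big)
\le C\big(1+10K^4e^{10K^4}\big)\eta .
\]
Since $\eta\le q(J)^{1/3}+MK^4q(J)$, the claim follows.
\end{proof}

\section{Overview for the proof of Proposition~\ref{pr:key}}
\label{sec:overview}

\subsection{Comparison of the two nonlinearities}

The idea is that, for small $\eps$, knowing $|v|$ up to a large constant factor
determines $|v|^{-\eps}$ almost exactly. Scaling suggests that the relevant
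amplitude at time $t$, on an interval starting at $a$, is $(t-a)^{-1/4}$. Much
smaller amplitudes contribute little to the nonlinearity. Much larger ones should
not develop while the free evolution is small. The precise statement is the
following.

\begin{prop}\label{pr:compare}
There is an integer $n=n(M)$, and for each $L\ge1$ there is
$\eps_*=\eps_*(M,L)\in(0,1)$, with the following property. Let $v$ be as in
Proposition~\ref{pr:key}, with $0<\eps\le\eps_*$ and $\|v\|_{\zZ(I)}\le L$. Then
$I$ can be divided into at most $n$ intervals $J=[a,c]$, on each of which
\begin{equation}\label{eq:compare}
\big\|\nN^\eps(v)-(t-a)^{\eps/4}\nN(v)\big\|_{L_t^1L_x^2(J)}\le21M.
\end{equation}
\end{prop}

The a priori bound $L$ affects only the threshold $\eps_*$. It enters neither $n$
nor the right-hand side of \eqref{eq:compare}, and this is what closes the
argument below.

\subsection{Proposition~\ref{pr:compare} implies Proposition~\ref{pr:key}}

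\begin{proof}[Proof of Proposition~\ref{pr:key}]
The case $\eps=0$ is contained in Proposition~\ref{pr:critical}. Define $L$ by
\[
L^4=1+n\,C_M(3+V+21M),
\]
and let $\eps_*=\eps_*(M,L)$.

Let $0<\eps\le\eps_*$, and suppose that $\|v\|_{\zZ(I)}>L$. After shortening $I$,
we may assume $\|v\|_{\zZ(I)}=L$. On each interval $J=[a,c]$ given by
Proposition~\ref{pr:compare}, write
\[
\kappa\,\nN^\eps(v)=\mu\,\nN(v)+e,\qquad\mu(t)=\kappa(t)(t-a)^{\eps/4}.
\]
Since $|J|\le1$, the function $\mu$ takes values in $[0,1]$ and
$\Var_J\mu\le V+1$. Also $\|e\|_{L_t^1L_x^2(J)}\le21M$. Proposition~\ref{pr:critical}
therefore gives $\|v\|_{\zZ(J)}^4\le C_M(3+V+21M)$. Summing over $J$, we obtain
$L^4\le L^4-1$, which is absurd. Hence $\|v\|_{\zZ(I)}\le L$.

If $\eps_*<\eps\le1$, apply Proposition~\ref{pr:critical} with $\mu=0$ and
$e=\kappa\,\nN^\eps(v)$. By H\"older's inequality and $|I|\le1$,
\[
\|v\|_{\zZ(I)}^4\le C_M\big(2+M\|v\|_{\zZ(I)}^{4-\eps}\big).
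\]
Thus either $\|v\|_{\zZ(I)}\le1$ or $\|v\|_{\zZ(I)}^{\eps_*}\le C_M(2+M)$.
\end{proof}

\section{Proof of Proposition~\ref{pr:compare}}
\label{sec:compare}

\subsection{A scalar integral inequality}

\begin{lem}\label{le:envelope}
For $A\ge1$ there is $\delta=\delta(A)\in(0,\frac12]$, and for $L\ge1$ there is
$\Lambda=\Lambda(A,L)\ge1$, such that the following holds. Let $f,g\ge0$ be
measurable functions on $I=[t_0,t_1]$ with $\|g\|_{L^4(I)}\le L$ and
\begin{equation}\label{eq:volterra}
g(t)\le f(t)+A\int_{t_0}^t(t-s)^{-1/2}g(s)^3\dd s\qquad\text{for a.e. }t\in I.
\end{equation}
If $[a,c]\subset I$ and $\|f\|_{L^4(a,c)}\le\delta$, then
\[
\big\|\big(g(t)-\Lambda(t-a)^{-1/4}\big)_+\big\|_{L^4(a,c)}\le2\delta.
\]
\end{lem}

\begin{proof}
For $t>a$, put $\psi(t)=(t-a)^{-1/4}$ and
$\tT h(t)=\int_a^t(t-s)^{-1/2}h(s)^3\dd s$. There are absolute constants $C_0$
and $C_1$ such that
\begin{equation}\label{eq:T}
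\|\tT h\|_{L^4(a,t)}\le C_0\|h\|_{L^4(a,t)}^3,\qquad\tT\psi=C_1\psi.
\end{equation}
The first relation is the Hardy--Littlewood--Sobolev inequality from $L^{4/3}$ to
$L^4$. The second follows by scaling, with
$C_1=\int_0^1(1-s)^{-1/2}s^{-3/4}\dd s$. By H\"older's inequality, the part of the
integral in \eqref{eq:volterra} with $s<a$ is at most
$L^3\big(\int_{-\infty}^a(t-s)^{-2}\dd s\big)^{1/4}=L^3\psi(t)$. Hence
\begin{equation}\label{eq:local}
g\le f+AL^3\psi+A\,\tT g\qquad\text{a.e. on }(a,c).
\end{equation}

Choose $\delta\in(0,\frac12]$ with $4AC_0(3\delta)^3\le\delta$. Let
$\ell=\lceil L^4/\delta^4\rceil$, and pick $a=s_0\le\dots\le s_\ell=c$ with
$\|g\|_{L^4(s_k,s_{k+1})}\le\delta$ for all $k$. Define
\[
\Lambda_0=1,\qquad\Lambda_{k+1}=AL^3+4AC_1\Lambda_k^3,\qquad
h_k=(g-\Lambda_k\psi)_+.
\]
We show by induction that $\|h_k\|_{L^4(a,s_k)}\le2\delta$. The lemma is then the
case $k=\ell$, with $\Lambda=\Lambda_\ell$.

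For $k=0$ the interval is empty. Assume the bound for some $k<\ell$. Since
$h_k\le g$, it gives $\|h_k\|_{L^4(a,s_{k+1})}\le3\delta$. Inserting
$g^3\le4\Lambda_k^3\psi^3+4h_k^3$ into \eqref{eq:local}, we find
\[
g\le f+\Lambda_{k+1}\psi+4A\,\tT h_k,\qquad\text{and so}\qquad
h_{k+1}\le f+4A\,\tT h_k.
\]
By \eqref{eq:T},
$\|h_{k+1}\|_{L^4(a,s_{k+1})}\le\delta+4AC_0(3\delta)^3\le2\delta$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Proposition~\ref{pr:compare}]
Let $I=[t_0,t_1]$, and set
\[
g(t)=\|v(t)\|_\infty,\qquad
f(t)=\big\|e^{i(t-t_0)\Delta}v(t_0)+e^{it\Delta}\big(Y(t)-Y(t_0)\big)\big\|_\infty+2M^2.
\]
We have
\[
\|\nN^\eps(v(s))\|_1\le M^2g(s)^{3-\eps}\le M^2\big(1+g(s)^3\big),\qquad
\int_{t_0}^t(t-s)^{-1/2}\dd s\le2.
\]
So \eqref{eq:forced} and the dispersive estimate \eqref{eq:dispersive} give
\eqref{eq:volterra} with $A=M^2$. Take $\delta=\delta(M^2)$ and
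$\Lambda=\Lambda(M^2,L)$ from Lemma~\ref{le:envelope}. By \eqref{eq:strichartz}
and Lemma~\ref{le:holder}, $\|f\|_{L^4(I)}\le CM^2$. We can therefore divide $I$
into at most $n=\lceil(CM^2/\delta)^4\rceil$ intervals on which the $L^4$ norm of
$f$ is at most $\delta$. This number depends only on $M$.

Let $J=[a,c]$ be one of these intervals, and put
\[
\psi(t)=(t-a)^{-1/4},\qquad h=(g-\Lambda\psi)_+,\qquad
\sigma=\eps^{-\eps}-(2\Lambda)^{-\eps}.
\]
Then $\psi\ge1$ on $J$, and $\|h\|_{L^4(J)}\le2\delta\le1$ by
Lemma~\ref{le:envelope}. We claim that, for $t\in(a,c]$ and $0\le r\le g(t)$,
\begin{equation}\label{eq:pointwise}
\big|r^{4-\eps}-\psi^{-\eps}r^4\big|\le\eps^3\psi^{4-\eps}+\sigma g^4+16h^4.
\end{equation}
There are three ranges of $r$.
\begin{itemize}
\item If $r\le\eps\psi$, the left-hand side is at most
$r^{4-\eps}\le\eps^3\psi^{4-\eps}$.
\item If $\eps\psi<r\le2\Lambda\psi$, then both $(r/\psi)^{-\eps}$ and $1$ lie in
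$[(2\Lambda)^{-\eps},\eps^{-\eps}]$. The left-hand side equals
$\psi^{-\eps}r^4\,|(r/\psi)^{-\eps}-1|\le\sigma g^4$.
\item If $r>2\Lambda\psi$, the left-hand side is at most $r^4\le g^4$. In this
case $g>2\Lambda\psi$, so $g\le2h$.
\end{itemize}
Now take $r=|v(t,x)|$ in \eqref{eq:pointwise}, multiply by $|v(t,x)|$, and take
the $L_t^1L_x^2(J)$ norm. Since $\int_J\psi^{4-\eps}\dd t\le4/\eps$, we obtain
\[
\big\|\nN^\eps(v)-(t-a)^{\eps/4}\nN(v)\big\|_{L_t^1L_x^2(J)}
\le M\big(4\eps^2+\sigma L^4+16\big).
\]
As $\Lambda$ depends only on $M$ and $L$, and $\sigma\to0$ when $\eps\to0$, there
is $\eps_*(M,L)\in(0,1)$ such that $\sigma L^4\le1$ for all $\eps\le\eps_*$. This
proves \eqref{eq:compare}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:stochastic}

Let $M=\max(1,\|u_0\|_{L_\omega^\infty L_x^2})$. In this section, spacetime norms
are taken over $[0,T]$. Constants may depend on $T$, $M$, $\Phi$, $\theta$ and the
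order of the moment considered, but not on $m$ or $\eps$.

\subsection{Proof of the uniform bound (\ref{eq:bound})}

Let $v$ be either $u_{m,\eps}$ or $u$, with the corresponding $\eps$ and $\kappa$
in \eqref{eq:mild}. Define
\[
Y(t)=-i\int_0^te^{-is\Delta}\big(v(s)\dd W_s\big)
-\frac12\int_0^te^{-is\Delta}\big(F_\Phi v(s)\big)\dd s .
\]
Conservation of mass gives
\[
\sum_k\|v(s)\,\Phi e_k\|_2^2\le M^2\|F_\Phi\|_\infty,\qquad
\|F_\Phi v(s)\|_2\le M\|F_\Phi\|_\infty.
\]
By Burkholder's inequality in the Hilbert space $L_x^2$
\cite[Chapter~4]{DPZ14}, we have
$\EE\|Y(t)-Y(s)\|_2^p\le C_p|t-s|^{p/2}$ for all $p\ge2$. Kolmogorov's criterion
\cite[Theorem~I.2.1]{RY99} turns this into a bound on the $p$-th moment of the
H\"older seminorm of any order less than $\frac12-\frac1p$. Taking $p>6$, we see
that $H=[Y]_{[0,T]}$ satisfies
\begin{equation}\label{eq:H}
\EE H^p\le C_p\qquad\text{for every }p<\infty.
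\end{equation}

The rest of the argument is pathwise. Since $|\nN^\eps(v)|\le|v|+|v|^5$ and
$v\in\xX$, we have $\nN^\eps(v)\in L_t^1L_x^2$. It follows from \eqref{eq:mild},
\eqref{eq:strichartz} and Lemma~\ref{le:holder} that $v$, modified on a null set
of times if necessary, lies in $C([0,T];L_x^2)\cap\zZ$ and solves
$i\partial_tv+\Delta v=\kappa\,\nN^\eps(v)$ with forcing $Y$. The argument of
$\theta$ in \eqref{eq:kappa} is nondecreasing in time, so the variation of
$\kappa$ is at most $V=\int_0^\infty|\theta'|$, whatever $m$ is.

Divide $[0,T]$ into $\lceil T(1+H^3)\rceil$ equal intervals. Each of them
satisfies the hypotheses of Proposition~\ref{pr:key}, and hence
\[
\|v\|_{\zZ}^4\le B_0(M,V)^4\,\big(1+T+TH^3\big)\qquad\text{almost surely.}
\]
With \eqref{eq:H}, this gives
\begin{equation}\label{eq:Zbound}
\|u\|_{L_\omega^p\zZ}+\sup_{m,\eps}\|u_{m,\eps}\|_{L_\omega^p\zZ}\le C_p
\qquad\text{for every }p<\infty.
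\end{equation}
The bound \eqref{eq:bound} now follows from \eqref{eq:interpolation} and
conservation of mass.

\subsection{Proof of the convergence (\ref{eq:converge})}
\label{sec:converge}

Let $z=u_{m,\eps}-u$ and $R=\kappa\,\nN^\eps(u_{m,\eps})-\nN(u)$, where $\kappa$
is the cutoff \eqref{eq:kappa} of $u_{m,\eps}$. The process $e^{-it\Delta}z(t)$ is
an $L_x^2$-valued It\^o process starting from $0$, and its drift is almost surely
in $L_t^1L_x^2$. It\^o's formula \cite[Chapter~4]{DPZ14} for its squared norm
reads
\[
\begin{split}
\mathrm{d}\|z\|_2^2={}&2\re\langle z,-iR\rangle\dd t
+2\sum_k\re\langle z,-iz\,\Phi e_k\rangle\dd\beta_k\\
&+\Big(\sum_k\|z\,\Phi e_k\|_2^2-\langle z,F_\Phi z\rangle\Big)\dd t .
\end{split}
\]
The martingale term vanishes because $\Phi e_k$ is real, and the last term
vanishes by the definition of $F_\Phi$. So, almost surely,
\begin{equation}\label{eq:ito}
\|z(t)\|_2^2\le2\int_0^t\|z(s)\|_2\|R(s)\|_2\dd s\qquad\text{for all }t\le T.
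\end{equation}

Put $E_\eps=\|\nN^\eps(u)-\nN(u)\|_{L_t^1L_x^2}$. This quantity involves only the
fixed solution $u$. The function inside the norm tends to $0$ pointwise as
$\eps\to0$ and is dominated by $|u|+2|u|^5\in L_t^1L_x^2$. Hence $E_\eps\to0$
almost surely.

For $K\ge1$, let $\Omega_K$ be the event that $\|u_{m,\eps}\|_\zZ\le K$ and
$\|u\|_\zZ\le K$. By \eqref{eq:Zbound}, $\PP(\Omega_K^c)\le C/K$. Suppose that
$m\ge MK^4$. On $\Omega_K$, \eqref{eq:interpolation} gives
$\|u_{m,\eps}\|_{\xX_2}^5\le m$, so that $\kappa\equiv1$. By \eqref{eq:lipschitz},
\[
\|R\|_2\le5\big(1+\|u_{m,\eps}\|_\infty^4+\|u\|_\infty^4\big)\|z\|_2
+\|\nN^\eps(u)-\nN(u)\|_2 .
\]
Insert this into \eqref{eq:ito}, and use $\|z\|_2\le2M$ and Gronwall's
inequality. On $\Omega_K$ we get
\[
\|z\|_{\xX_1}^2\le C_KE_\eps,\qquad C_K=4Me^{10(T+2K^4)}.
\]
Consequently, for all $m\ge MK^4$,
\[
\EE\|z\|_{\xX_1}^\rho\le\frac{C(2M)^\rho}{K}
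+\EE\Big[\min\big(4M^2,C_KE_\eps\big)^{\rho/2}\Big].
\]
The last term does not depend on $m$, and for fixed $K$ it tends to $0$ with
$\eps$ by bounded convergence. Choosing first $K$ large and then $\eps$ small, we
conclude that $\|z\|_{L_\omega^\rho\xX_1}\to0$ as $(m,\eps)\to(\infty,0)$.
Finally, \eqref{eq:interpolation} and H\"older's inequality give
\[
\|z\|_{L_\omega^\rho\xX_2}\le
\|z\|_{L_\omega^\rho\xX_1}^{1/5}\,\|z\|_{L_\omega^\rho\zZ}^{4/5},
\]
and the last factor is bounded by \eqref{eq:Zbound}. This proves
\eqref{eq:converge}, and with it Theorem~\ref{th:main}.\qed

\end{document}
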